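\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem*{thmA}{Theorem A}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Pol}{\mathcal P(r,n)}
\newcommand{\ts}{\mathtt s}
\newcommand{\tT}{\mathtt T}
\newcommand{\tG}{\mathtt G}
\newcommand{\Om}{\Omega_n^{r,\mathtt s}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\codim}{codim}

\title{\bf Lagrange interpolation and the genericity of steepness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section*{Abstract}

Steepness is the condition on an integrable Hamiltonian under which Nekhoroshev's stability estimates hold. Nekhoroshev also showed that it is generic: the $r$-jets of non-steep functions lie in a semi-algebraic set whose codimension grows with $r$. His proof, like its modern version by Barbieri, requires a uniform complex-analytic control of the curves along which the gradient of a polynomial is smallest. We give a short proof in which these curves are replaced by finitely many points on concentric spheres. It uses Lagrange interpolation and the textbook properties of the dimension of semi-algebraic sets. For the same bound on the codimension, the steepness indices drop from $2s_m-1$ to $s_m$ and the required regularity drops from $C^{2r-1}$ to $C^{r+1}$.

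\section{Introduction}

\subsection{Long time stability of nearly-integrable systems}

Consider a real-analytic Hamiltonian $h(I)+\varepsilon g(I,\vartheta)$ in action-angle variables $(I,\vartheta)\in\R^n\times\mathbb T^n$. The actions are constant when $\varepsilon=0$. Nekhoroshev \cite{N77,N79} proved that, for small $\varepsilon>0$, they vary by $O(\varepsilon^b)$ over times of order $\exp(c\,\varepsilon^{-a})$, with $a,b,c>0$, as soon as $h$ has the following property.

\begin{defn}[Steepness]\label{steep}
A $C^2$ function $h:B^n(I_0,R+2\delta)\to\R$ is \emph{steep} in the ball $B^n(I_0,R)$, with indices $\alpha_1,\dots,\alpha_{n-1}\ge1$ and coefficients $C_1,\dots,C_{n-1},\delta>0$, when
\begin{enumerate}
\item $\|\nabla h\|$ has a positive lower bound on $B^n(I_0,R)$;
\item for each $I\in B^n(I_0,R)$ and each linear subspace $\Gamma\perp\nabla h(I)$ of dimension $m\in\{1,\dots,n-1\}$, the orthogonal projection $\pi_\Gamma$ onto $\Gamma$ satisfies
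\begin{equation}\label{maxmin}
\max_{0\le\eta\le\xi}\ \min_{x\in\Gamma,\ \|x\|=\eta}\|\pi_\Gamma\nabla h(I+x)\|>C_m\,\xi^{\alpha_m}\qquad\forall\,\xi\in(0,\delta]\ .
\end{equation}
\end{enumerate}
\end{defn}

Smaller indices give longer times of stability: by \cite{GCB}, for $n\ge3$ one can take $a=1/(2n\alpha_1\cdots\alpha_{n-2})$.

\subsection{Genericity of steepness}

In \cite{N73,N79}, Nekhoroshev showed that a $C^{2r-1}$ function is steep near a non-critical point unless its $r$-jet belongs to a certain semi-algebraic set, which has positive codimension for large $r$. Barbieri \cite[Theorem A]{Bar} gave a detailed modern proof and a refined statement, in which integers $s_1,\dots,s_{n-1}$ govern both the indices and the codimension. That statement is the object of this work.

The proof in \cite{Bar} follows the plan of \cite{N73}. One first selects a semi-algebraic arc in the \emph{thalweg}, the set where the minima in \eqref{maxmin} are attained. Yomdin's analytic reparametrization \cite{Yom}, with the accompanying Bernstein inequality, bounds the derivatives of this arc on an interval of uniform length. One then writes down the equations for the gradient of a polynomial to vanish to high order along an arc. Away from their solutions some derivative of the gradient along the arc is large, and B\'ezout's theorem and Pyartli's lemma turn this into \eqref{maxmin}.

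We know of no earlier proof along different lines. The genericity of stably steep polynomials in \cite[Appendix A]{BFN} rests on \cite{N73}, and the Morse--Sard argument of \cite{Nie} concerns a weaker condition than steepness.

\subsection{Informal presentation of the proof}

We look only at the $s+1$ radii $\eta=0,\xi/s,2\xi/s,\dots,\xi$ in \eqref{maxmin}. Suppose that each of the corresponding spheres of $\Gamma$ carries a point where the projected gradient of a polynomial $Q$ has size at most $\kappa\xi^s$. By interpolation, a change of size $O(\kappa)$ in the coefficients of $Q$ makes all these points exactly critical for the restriction to $\Gamma$. Since the radii are prescribed, the polynomials having such critical points form a set of codimension at least $s-m(n-m-1)$. The bad set is the limit of these sets as $\xi\to0$. Passing to the limit in a semi-algebraic family does not raise the dimension, and if $Q$ is far from the limit then $\kappa$ cannot be small.

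Several ingredients come from earlier work. The count of $m(s+1)$ equations against $(m-1)s+m(n-m)$ parameters is that of \cite{N73,N79} and \cite[Sections 5.2 and 6.1]{Bar}, with points in place of the Taylor coefficients of an arc. The idea of getting a lower bound by correcting a polynomial into a degenerate one is used, for arcs, in \cite[Section 5.3]{Bar}. That a polynomial of degree $s+1$ can have any prescribed gradient at $s+1$ points is known from Kergin interpolation (see \cite{Ker,GS}); we give a direct formula. The fact about limits of semi-algebraic families is classical. What we add is the use of finitely many prescribed radii, which removes any need to know how the minimum points depend on $\eta$.

\subsection{Structure of the work}

Section \ref{notations} fixes the notations and Section \ref{results} states the theorem. The interpolation lemma and the bad sets are introduced in Section \ref{chains}, and the theorem is proved in Section \ref{proof}. Appendix \ref{tools} lists the standard facts on semi-algebraic sets that we use. Appendix \ref{examples}, which the proof does not need, contains two examples about the constants.

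\section{Main notations and definitions}\label{notations}

\subsection*{Norms}

On $\R^n$ we use the scalar product $x\cdot y$, the euclidean norm $\|x\|$ and the open balls $B^n(I,R)$. For a ball $B$, the space $C^q_b(B)$ consists of the $C^q$ functions with
$$
\|f\|_{C^q}:=\max_{|\mu|\le q}\ \sup_B|\partial^\mu f|<\infty\ .
$$

\subsection*{Polynomials and subspaces}

$\Pol$ is the space of real polynomials in $n$ variables of degree at most $r$ that vanish at the origin. The norm $\|Q\|_\infty$ is the largest absolute value of a coefficient of $Q$, and $\dist$ is the associated distance. The $r$-jet of $f$ at $I$ is
$$
\tT_If(x):=\sum_{1\le|\mu|\le r}\frac{\partial^\mu f(I)}{\mu!}\,x^\mu\ \in\Pol\ .
$$
The Grassmannian $\tG(m,n)$ is identified, through $\Gamma\mapsto\pi_\Gamma$, with the algebraic set of symmetric $n\times n$ matrices $\pi$ with $\pi^2=\pi$ and trace $m$. Its dimension is $m(n-m)$.

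\section{Main result}\label{results}

\begin{thmA}
Let $r,n\ge2$ and let $\ts=(s_1,\dots,s_{n-1})$ be integers with $1\le s_m\le r-1$. There are a constant $K=K(r,n)>0$ and a closed semi-algebraic set $\Om\subset\Pol$, with
\begin{equation}\label{codim}
\codim\Om\ge\max\Big\{0,\ \min_{1\le m\le n-1}\{s_m-m(n-m-1)\}\Big\}\ ,
\end{equation}
for which the following holds.

Take $I_0\in\R^n$ and $\varrho,\tau,M>0$, and write $B:=B^n(I_0,\varrho)$. Let $h\in C^{r+1}_b(B)$ satisfy
$$
\nabla h(I_0)\ne0\ ,\qquad \dist(\tT_{I_0}h,\Om)>\tau\ ,
$$
and set
\begin{equation}\label{constants}
\overline\epsilon:=\frac14\min\Big\{\tau,\frac{\|\nabla h(I_0)\|}{\sqrt n}\Big\}\ ,\qquad
R:=\min\Big\{\frac\varrho3,\frac{\overline\epsilon}{\sqrt n\,\|h\|_{C^{r+1}}}\Big\}\ .
\end{equation}
Then every $f\in C_b^{r+1}(B)$ with $\|f\|_{C^{r+1}}\le M$ and $\|f-h\|_{C^r}\le\overline\epsilon$ is steep in $B^n(I_0,R)$, with indices and coefficients
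$$
\alpha_m=s_m\ ,\qquad C_m=\frac{\tau}{8K}\ ,\qquad \delta=\delta(r,\ts,\tau,n,\varrho,M)\in(0,1]\ .
$$
\end{thmA}

We compare this with \cite[Theorem A]{Bar}, where the bound on the codimension is also \eqref{codim}.

\begin{enumerate}
\item \emph{Regularity.} In \cite{Bar}, $h$ and $f$ belong to a bounded open set $\mathscr D\subset C_b^{2r-1}$ and are close in $C^{2r-2}$. As $2r-1\ge r+1$ and $2r-2\ge r$, that case follows by taking $M:=\sup_{f\in\mathscr D}\|f\|_{C^{r+1}}$.

\item \emph{Indices.} The indices in \cite{Bar} are $s_1$ for $m=1$ and $2s_m-1$ for $m\ge2$. Ours imply them with the same coefficients, because $\delta\le1$. For example, when $r\ge\lfloor(n-1)^2/4\rfloor+2$, the choice $s_m=m(n-m-1)+1$ makes \eqref{codim} positive. The generic index for $m\ge2$ is then at most $m(n-m-1)+1$, where \cite{Bar} gives $2m(n-m-1)+1$. For $3$-jet non-degenerate functions, the analogous gain (index $2$ in class $C^4$) is due to \cite{CFG}.

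\item \emph{Constants.} The coefficients $C_m$ and $\delta$ depend on no more data than in \cite{Bar}, and $C_m$ is linear in $\tau$. For $\overline\epsilon$ and $R$, the statement in \cite{Bar} needs a correction. They are introduced there after $h$ has been fixed, but are written as functions of $(r,\ts,\tau,n)$ and $(r,\ts,\tau,n,\varrho)$ alone. They must also be allowed to depend on $h$, as they do in \eqref{constants}, for otherwise $f$ may have a critical point in $B^n(I_0,R)$. Appendix \ref{examples} shows that no choice of the bad set avoids this.

\item \emph{The bad set.} Our set $\Om$ is built differently from the one in \cite{Bar}, and we do not claim that the two coincide. The explicit criteria in Theorems B and C1--C3 of \cite{Bar} are separate results and are not treated here.
\end{enumerate}

\section{Polynomials with a critical chain}\label{chains}

Throughout this section and the first two parts of the next one, we fix integers $r,n\ge2$, $1\le s\le r-1$ and $1\le m\le n-1$.

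\subsection{Definitions}

\begin{defn}
A \emph{chain of size} $\xi\in(0,1]$ is a tuple $(\Gamma,x_0,\dots,x_s)$ with
$$
\Gamma\in\tG(m,n)\ ,\qquad x_j\in\Gamma\ ,\qquad \|x_j\|=j\xi/s\qquad(j=0,\dots,s)\ .
$$
It is \emph{critical} for $Q\in\Pol$ if $\pi_\Gamma\nabla Q(x_j)=0$ for all $j$. We set
\begin{align*}
\cW&:=\{(Q,\xi)\in\Pol\times(0,1]\ :\ Q\text{ has a critical chain of size }\xi\}\ ,\\
\cV=\cV(r,s,m,n)&:=\{Q\in\Pol\ :\ (Q,0)\in\overline{\cW}\}\ ,
\end{align*}
where the closure is taken in $\Pol\times\R$.
\end{defn}

Neither set is empty, since every chain is critical for $Q=0$.

\subsection{Interpolation of gradients}

\begin{lemma}\label{interpolation}
There is $K=K(r,n)>0$ with the following property. Let $0<\xi\le1$, let $x_0,\dots,x_s\in\R^n$ satisfy $\|x_j\|=j\xi/s$, and let $v_0,\dots,v_s\in\R^n$. Then some $S\in\cP(s+1,n)\subset\Pol$ satisfies
$$
\nabla S(x_j)=v_j\quad(j=0,\dots,s)\ ,\qquad \|S\|_\infty\le K\,\xi^{-s}\max_j\|v_j\|\ .
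$$
\end{lemma}

\begin{proof}
\emph{Step 1: existence.} The points $x_j$ are distinct, so we can choose $e\in\R^n$ such that the numbers $t_j:=e\cdot x_j$ are distinct. Lagrange interpolation gives a polynomial map $p:\R\to\R^n$ of degree at most $s$ with $p(t_j)=v_j$. Interpolating again and integrating, we get a real polynomial $q$ of degree at most $s+1$ with $q(0)=0$ and $q'(t_j)=p'(t_j)\cdot x_j$. Put
$$
S(x):=p(e\cdot x)\cdot x-q(e\cdot x)\ \in\cP(s+1,n)\ .
$$
Its gradient is $\nabla S(x)=p(e\cdot x)+\big(p'(e\cdot x)\cdot x-q'(e\cdot x)\big)\,e$, which equals $v_j$ at $x_j$.

\emph{Step 2: the bound for $\xi=1$.} Let $L$ be the matrix, in the basis of monomials, of the linear map
$$
\cP(s+1,n)\to(\R^n)^{s+1}\ ,\qquad S\mapsto(\nabla S(x_0),\dots,\nabla S(x_s))\ .
$$
It is onto by Step 1, so it has the right inverse $L^{\mathsf T}(LL^{\mathsf T})^{-1}$. This right inverse is a continuous function of $(x_0,\dots,x_s)$ on the compact set $\{\|x_j\|=j/s,\ j=0,\dots,s\}$, and is therefore bounded. Taking the largest bound over $s\le r-1$ gives $K(r,n)$.

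\emph{Step 3: rescaling.} For general $\xi$, let $\widetilde S$ be given by Step 2 for the points $x_j/\xi$ and the vectors $v_j$. Then $S(x):=\xi\,\widetilde S(x/\xi)$ has gradient $v_j$ at $x_j$. Its coefficients of degree $k\le s+1$ are those of $\widetilde S$ multiplied by $\xi^{1-k}\le\xi^{-s}$.
\end{proof}

\section{Proof of Theorem A}\label{proof}

Lemma \ref{interpolation} is used twice. The existence of $S$ gives the codimension, and the bound on $S$ gives the lower estimate.

\subsection{Codimension estimate}

\begin{lemma}\label{small}
$\cV$ is a closed semi-algebraic subset of $\Pol$, and $\codim\cV\ge s-m(n-m-1)$.
\end{lemma}

\begin{proof}
Write $N:=\dim\Pol$. Let $\cC$ be the set of pairs $(\xi,c)$, where $c$ is a chain of size $\xi$. Let $\cZ\subset\Pol\times\cC$ be the set of triples $(Q,\xi,c)$ such that $c$ is critical for $Q$. Both are defined by polynomial equations and inequalities, and $\cW$ is a projection of $\cZ$. By Proposition \ref{TS}, the sets $\cW$ and $\overline\cW$ are semi-algebraic. Hence the slice $\cV$ of $\overline\cW$ is closed and semi-algebraic.

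We count dimensions by Proposition \ref{dim}(ii). For fixed $(\xi,\Gamma)$, we have $x_0=0$ and each of $x_1,\dots,x_s$ ranges over a sphere of dimension $m-1$. Thus
$$
\dim\cC\le1+m(n-m)+s(m-1)\ .
$$
For fixed $(\xi,c)$, the linear map $Q\mapsto(\pi_\Gamma\nabla Q(x_j))_{0\le j\le s}$ from $\Pol$ to the product of $s+1$ copies of $\Gamma$ is onto, by Lemma \ref{interpolation}. Its kernel is the fibre of $\cZ$ over $(\xi,c)$, and has dimension $N-m(s+1)$. Therefore
$$
\dim\cW\le\dim\cZ\le N-m(s+1)+\dim\cC\le N+1-s+m(n-m-1)\ .
$$
Finally, $\xi>0$ on $\cW$, so $\cV\times\{0\}\subset\overline\cW\setminus\cW$. Proposition \ref{dim}(iii) gives $\dim\cV\le\dim\cW-1$, as required.
\end{proof}

\subsection{Stable lower estimate}

\begin{lemma}\label{lower}
For all $\tau,M>0$ there is $\xi_0=\xi_0(r,s,m,n,\tau,M)\in(0,1]$ with the following property. If $Q\in\Pol$ satisfies $\|Q\|_\infty\le M$ and $\dist(Q,\cV)\ge\tau/2$, then for every chain $(\Gamma,x_0,\dots,x_s)$ of size $\xi\le\xi_0$ one has
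\begin{equation}\label{estimate}
\max_{0\le j\le s}\|\pi_\Gamma\nabla Q(x_j)\|>\frac{\tau}{4K}\,\xi^s\ .
\end{equation}
\end{lemma}

\begin{proof}
The set
$$
E:=\{P\in\Pol\ :\ \|P\|_\infty\le M+\tau/4\ ,\ \ \dist(P,\cV)\ge\tau/4\}
$$
is compact. By the definition of $\cV$, the set $E\times\{0\}$ does not meet the closed set $\overline\cW$. Hence $E\times[0,\xi_0]$ does not meet $\overline\cW$ for some $\xi_0\in(0,1]$.

Suppose that \eqref{estimate} fails for a chain of size $\xi\le\xi_0$. Lemma \ref{interpolation} gives $S\in\Pol$ with $\nabla S(x_j)=\pi_\Gamma\nabla Q(x_j)$ for all $j$ and $\|S\|_\infty\le\tau/4$. The chain is critical for $Q-S$, so $(Q-S,\xi)\in\cW$. But $Q-S\in E$, which is a contradiction.
\end{proof}

\subsection{Proof of the genericity of steepness}

\begin{proof}[Proof of Theorem A]
Let $K$ be the constant of Lemma \ref{interpolation}, and set
$$
\Om:=\bigcup_{m=1}^{n-1}\cV(r,s_m,m,n)\ .
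$$
By Lemma \ref{small} and Proposition \ref{dim}(i), this set is closed, semi-algebraic, and satisfies \eqref{codim}. Let $h$ and $f$ be as in the statement, and put
\begin{equation}\label{delta}
\delta:=\min\Big\{\frac\varrho3\,,\ \frac{\tau}{8Kn^rM}\,,\ \min_{1\le m\le n-1}\xi_0(r,s_m,m,n,\tau,M)\Big\}\ .
\end{equation}
Then $\delta\le1$ and $R+2\delta\le\varrho$. Fix $I\in B^n(I_0,R)$ and write $Q:=\tT_If$.

\emph{Step 1: the jet at $I$.} For $|\mu|\le r$, the mean value theorem and \eqref{constants} give
$$
|\partial^\mu f(I)-\partial^\mu h(I_0)|\le\|f-h\|_{C^r}+\sqrt n\,\|h\|_{C^{r+1}}R\le2\overline\epsilon\ .
$$
In particular $\|\nabla f(I)\|\ge\|\nabla h(I_0)\|-2\sqrt n\,\overline\epsilon\ge\|\nabla h(I_0)\|/2$, which is the first condition in Definition \ref{steep}. We also get $\|Q-\tT_{I_0}h\|_\infty\le\tau/2$. Together with $\|f\|_{C^{r+1}}\le M$, this yields
\begin{equation}\label{jet}
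\dist(Q,\Om)\ge\tau/2\ ,\qquad \|Q\|_\infty\le M\ .
\end{equation}

\emph{Step 2: the remainder.} Fix $m\in\{1,\dots,n-1\}$ and $\xi\in(0,\delta]$, and write $s:=s_m$. Let $\|x\|\le\xi$. Since $\partial_iQ$ is the Taylor polynomial of order $r-1$ of $\partial_if$ at $I$, we have $|\partial_if(I+x)-\partial_iQ(x)|\le M(\sqrt n\,\xi)^r$. Moreover $\xi^r\le\delta\,\xi^s$, because $s\le r-1$. By \eqref{delta},
\begin{equation}\label{taylor}
\|\nabla f(I+x)-\nabla Q(x)\|\le n^rM\,\xi^r\le\frac{\tau}{8K}\,\xi^s\ .
\end{equation}

\emph{Step 3: conclusion.} Let $\Gamma\in\tG(m,n)$. For $j=0,\dots,s$, choose any point $x_j$ minimizing $\|\pi_\Gamma\nabla f(I+x)\|$ on $\{x\in\Gamma:\|x\|=j\xi/s\}$. Then $(\Gamma,x_0,\dots,x_s)$ is a chain of size $\xi$, and Lemma \ref{lower} applies to it by \eqref{delta} and \eqref{jet}. Using \eqref{taylor}, we obtain
\begin{align*}
\max_{0\le\eta\le\xi}\ \min_{x\in\Gamma,\ \|x\|=\eta}\|\pi_\Gamma\nabla f(I+x)\|
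&\ge\max_j\|\pi_\Gamma\nabla f(I+x_j)\|\\
&\ge\max_j\|\pi_\Gamma\nabla Q(x_j)\|-\frac{\tau}{8K}\,\xi^s\ >\ \frac{\tau}{8K}\,\xi^s\ .
\end{align*}
This is \eqref{maxmin} for $f$, with $\alpha_m=s_m$ and $C_m=\tau/(8K)$.
\end{proof}

\appendix

\section{Tools of real-algebraic geometry}\label{tools}

A subset of $\R^k$ is \emph{semi-algebraic} if it is a finite union of sets defined by finitely many polynomial equations and inequalities. Such a set is a finite union of smooth submanifolds, and its \emph{dimension} is the largest of their dimensions. The dimension is monotone under inclusion. The facts below can be found in \cite[Sections 2.2 and 2.8]{BCR} and \cite[Chapter 4, \S1]{vdD}.

\begin{prop}[Tarski--Seidenberg]\label{TS}
The image of a semi-algebraic set under a coordinate projection is semi-algebraic. The closure of a semi-algebraic set is semi-algebraic.
\end{prop}

\begin{prop}\label{dim}
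Let $A,A'\subset\R^k$ be non-empty semi-algebraic sets.
\begin{enumerate}
\item[(i)] $\dim(A\cup A')=\max\{\dim A,\dim A'\}$.
\item[(ii)] For a coordinate projection $\Pi$ one has $\dim\Pi(A)\le\dim A$. If every fibre $A\cap\Pi^{-1}(y)$ has dimension at most $d$, then $\dim A\le\dim\Pi(A)+d$.
\item[(iii)] $\dim(\overline A\setminus A)<\dim A$.
\end{enumerate}
\end{prop}

\section{Two examples on the constants}\label{examples}

We show that the dependence on $h$ in \eqref{constants} cannot be removed. Take $I_0=0$, and let $\Omega\subsetneq\Pol$ be any closed semi-algebraic set playing the role of $\Om$.

\medskip
\emph{$R$ must depend on a bound for the derivatives of $h$.} The complement of $\Omega$ is open and non-empty, so it contains some $Q$ with $\nabla Q(0)\ne0$. Fix $0<\tau<\dist(Q,\Omega)$. Given $R\in(0,\varrho)$, let $\chi$ be a smooth function equal to $1$ near $0$ and supported in $B^n(0,R/2)$. The jet of $h:=\chi Q$ at $0$ is $Q$, whatever $R$ is. Yet $h$ has critical points in $B^n(0,R)$, so it is not steep there.

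\medskip
\emph{If $\codim\Omega>n$, then $\overline\epsilon$ and $R$ must depend on $\|\nabla h(I_0)\|$.} The subspace $\{Q:\nabla Q(0)=0\}$ has codimension $n$, so its part outside $\Omega$ is non-empty and relatively open. Choose $Q$ in that part with non-degenerate Hessian at $0$, and fix $0<\tau<\dist(Q,\Omega)$. For small $t\ne0$, the functions $h_t(I):=Q(I)+tI_1$ satisfy the hypotheses of Theorem A with this $\tau$, and they converge to $Q$ in every $C^q_b(B)$ as $t\to0$. Since $Q$ is critical at $0$, the admissible $\overline\epsilon$ tends to $0$ with $t$. By the implicit function theorem, $h_t$ has a critical point tending to $0$, so the admissible $R$ tends to $0$ as well.

\end{document}
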